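\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}
\title[Tame fields of mixed characteristic]{Decidability and Completeness for Tame Fields of Mixed Characteristic and Applications to Maximal Immediate Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class of all tame valued fields of mixed characteristic $(0,p)$ with prescribed theories of residue field and pointed value group is decidable whenever these two theories are. No restriction on the residue fields or on the rank is needed. We also determine exactly for which residue fields and value groups the theory of this class is complete. We then classify the maximal immediate extensions of $\Q_p(p^{1/p^\infty})$, $\Q_p(\zeta_{p^\infty})$ and $\F_p((t))^{1/p^\infty}$ up to elementary equivalence. In each case their theories are computably parametrized by the Cantor space, and every Turing degree occurs. This answers the question of F.-V.~Kuhlmann as to what separates the decidable extensions from the undecidable ones.
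\end{abstract}
\maketitle

\section{Introduction}
\subsection{The main results on tame fields of mixed characteristic}
\mbox{ }\sn
It was shown in \cite{K1} that the elementary theory of a tame valued field of equal characteristic is determined by those of its residue field and value group, and that it is decidable if they are. In mixed characteristic, both statements fail. Tame fields with equivalent residue fields and value groups but different theories were constructed in \cite{AK}; see also \cite{KD}. Kartas \cite{Ka} found uncountably many theories of tame fields with residue field $\F_p$ and value group $\Z[1/p]$, so that most of them are undecidable. On the positive side, Lisinski \cite{L} proved an Ax--Kochen--Ershov principle for tame fields whose algebraic parts are algebraically maximal and isomorphic.

This leaves the question, raised in \cite[Section~3]{K2}, under which additional conditions relative completeness and relative decidability hold in mixed characteristic. We will show that relative decidability holds without any additional condition once it is stated for classes instead of single fields. For relative completeness, we will give a necessary and sufficient condition.

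Let us fix the notation. Throughout, $p$ is a prime. The value group, residue field, valuation ring and valuation ideal of a valued field $(L,v)$ are denoted by $vL$, $Lv$, $\cO_L$ and $\cM_L$. A valued field of residue characteristic $p$ is \textbf{tame} if it is henselian and defectless, its value group is $p$-divisible, and its residue field is perfect. A \textbf{pointed group} $(\Gamma,\pi)$ is a $p$-divisible ordered abelian group with a distinguished element $\pi>0$. For a perfect field $k$ of characteristic $p$ and a pointed group $(\Gamma,\pi)$, we write
\[
T(k,\Gamma,\pi)
\]
for the theory, in the language of valued fields, of all tame fields $(L,v)$ of characteristic $0$ with $Lv\equiv k$ and $(vL,vp)\equiv(\Gamma,\pi)$. This theory is always consistent, as Proposition~\ref{transfer} will show.

\begin{theorem}\label{dec}
There is an algorithm which, given $p$ and a sentence $\varphi$ in the language of valued fields, computes sentences $\psi_1,\ldots,\psi_r$ about fields and $\chi_1,\ldots,\chi_r$ about pointed groups with the following property. For every perfect field $k$ of characteristic $p$ and every pointed group $(\Gamma,\pi)$, the following are equivalent:
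\sn
(a) \ $\varphi$ holds in some model of $T(k,\Gamma,\pi)$,
\sn
(b) \ $k\models\psi_i$ and $(\Gamma,\pi)\models\chi_i$ for some $i$.
\end{theorem}

\begin{corollary}\label{cordec}
1) \ Take a decidable theory $\Sigma$ of perfect fields of characteristic $p$ and a decidable theory $\Theta$ of pointed groups, neither of which need be complete. Then the theory of all tame fields $(L,v)$ of characteristic $0$ with $Lv\models\Sigma$ and $(vL,vp)\models\Theta$ is decidable.
\sn
2) \ The theory of all tame fields with finite residue field of characteristic $p$ is decidable.
\end{corollary}

Our second main theorem says when residue field and value group determine the theory of a tame field of mixed characteristic.

\begin{theorem}\label{comp}
The theory $T(k,\Gamma,\pi)$ is complete if and only if the following two conditions hold:
\sn
{\rm (C1)} \ for every power $q>1$ of $p$ and every $a\in k$, the polynomial $X^q-X-a$ has a root in $k$,
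\sn
{\rm (C2)} \ for every prime $\ell$ with $\pi\in\ell\,\Gamma$, every element of $k$ is an $\ell$-th power.
\sn
If {\rm (C1)} fails, then $T(k,\Gamma,\pi)$ has $2^{\aleph_0}$ completions.
\end{theorem}

As there are only countably many decidable theories, the two theorems together yield a criterion for the relative decidability of single fields.

\begin{corollary}\label{corsingle}
Assume that $k$ and $(\Gamma,\pi)$ have decidable theories and that {\rm (C2)} holds, as it does for $(\Gamma,\pi)=(\Z[1/p],1)$. Then every model of $T(k,\Gamma,\pi)$ has a decidable theory if and only if {\rm (C1)} holds.
\end{corollary}

\begin{remark}
Condition (C1) is strictly weaker than the residue field condition in Kaplansky's hypothesis~A of \cite{Kap}, which says that $k$ has no finite extension of degree divisible by $p$. Indeed, let $k$ be the maximal prosolvable extension of the perfect hull of $\F_p^{\rm ac}(x)$. It satisfies (C1) and (C2) for every pointed group. But it has Galois extensions with group $A_n$ for all $n\geq5$, because $\F_p^{\rm ac}(x)$ has Galois extensions with group $S_n$.
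\end{remark}

\begin{remark}
If (C1) holds and (C2) fails, then Theorems~\ref{dec} and~\ref{comp} still apply. However, in this case we do not determine whether every single model is decidable.
\end{remark}

These results will be proven in Section~\ref{sectproofs}. For Theorem~\ref{dec} we use the method of Kartas \cite{Ka}, who combined a theorem of van den Dries with the interpretation of the rings $\cO_L/(p^n)$ in the tilt of a perfectoid field $L$. In his work the parameters of this interpretation are fixed, and they have to be computable. We quantify over them instead, and we extend the construction to arbitrary rank by passing to saturated models, as is done in \cite{JK}. The sufficiency of (C1) and (C2) rests on the cohomological approach to the conjugacy of complements of the ramification group from \cite{KPR}.

\subsection{Applications to maximal immediate extensions}
\mbox{ }\sn
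Let $K$ be one of the three fields
\begin{equation}\label{three}
\Q_p(p^{1/p^\infty})\,,\qquad \Q_p(\zeta_{p^\infty})\,,\qquad \F_p((t))^{1/p^\infty}\,.
\end{equation}
In the third case we add a constant for $t$ to the language. By \cite{Ka,L}, each of these fields has both decidable and undecidable maximal immediate extensions. Open Problem~2 of \cite{K2} asks about the structure of these extensions, and about the features that distinguish the two kinds. We give a classification up to elementary equivalence, which settles the second question.

For an extension $M$ of $K$, the \textbf{root set} $R(M)$ is the set of all polynomials in $\Z[X]$ that have a root in $M$. In the third case, we replace $\Z$ by $\F_p[t]$.

\begin{theorem}\label{mie}
Let $K$ be one of the fields in (\ref{three}), and let $T_K$ be the common theory of its maximal immediate extensions.
\sn
1) \ The theory $T_K$ is decidable, and each of its completions is the theory of a maximal immediate extension of $K$.
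\sn
2) \ There is a computable sequence $(\sigma_i)_{i\in\N}$ of Boolean combinations of sentences of the form ``$g$ has a root'' such that
\[
M\>\mapsto\> X(M):=\{i\in\N\mid M\models\sigma_i\}
\]
induces a bijection between the elementary equivalence classes of maximal immediate extensions of $K$ and the subsets of $\N$.
\sn
3) \ For every maximal immediate extension $M$ of $K$, the theory of $M$, its existential theory, $R(M)$ and $X(M)$ have the same Turing degree.
\end{theorem}

Thus $M$ is decidable exactly when one can decide which polynomials have a root in it. This part is an application of the method of \cite{L}; the new assertions are the decidability of $T_K$ and the parametrization in 2). A sentence constrains only finitely many entries of $X(M)$, so we obtain that no single sentence can detect decidability:

\begin{corollary}
Suppose that a sentence holds in some maximal immediate extension of $K$. Then it holds in infinitely many pairwise nonequivalent decidable ones. Moreover, for every Turing degree, it holds in one whose theory has that degree.
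\end{corollary}

Theorem~\ref{mie} will be proven in Section~\ref{sectappl}.

\section{Proof of Theorems~\ref{dec} and~\ref{comp}}\label{sectproofs}

\subsection{Results on tame fields and tilting}
\mbox{ }\sn
We write $v=w\circ\bar w$ if $w$ is a coarsening of $v$ and $\bar w$ is the valuation induced by $v$ on the residue field of $w$. Then $v$ is henselian and defectless if and only if both $w$ and $\bar w$ are. Tame fields are perfect. Hence if $v$ is tame, then so is $\bar w$, and so is $w$ if its residue characteristic is $p$. Conversely, if $\bar w$ is tame and $w$ is henselian and defectless with $p$-divisible value group, then $v$ is tame.

The class of tame fields is recursively axiomatizable. We will use the following results from \cite[Theorem~3.2, Lemma~3.7 and Theorem~7.1]{K1}.

\begin{theorem}\label{tame}
1) \ A valued field with $p$-divisible value group and perfect residue field of characteristic $p$ is tame if and only if it has no proper immediate algebraic extension. In particular, the power series fields $k((s^\Gamma))$ with $k$ perfect of characteristic $p$ and $\Gamma$ $p$-divisible are tame.
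\sn
2) \ If $K$ is relatively algebraically closed in a tame field $L$ and $Lv|Kv$ is algebraic, then $K$ is tame, $Kv=Lv$, and $vL/vK$ is torsion free.
\sn
3) \ Let $L$ and $F$ be tame fields with a common defectless valued subfield $K$ such that $vL/vK$ is torsion free and $Lv|Kv$ is separable.
\sn
(a) \ If $vL\equiv_{vK}vF$ and $Lv\equiv_{Kv}Fv$, then $L\equiv_K F$ as valued fields.
\sn
(b) \ If $F$ is $|L|^+$-saturated, then any embeddings $vL\to vF$ over $vK$ and $Lv\to Fv$ over $Kv$ are induced by an embedding of valued fields $L\to F$ over $K$.
\end{theorem}

\begin{lemma}\label{pointed}
Take tame fields $E$ and $E'$ of characteristic $p$ and positive elements $\pi\in vE$, $\pi'\in vE'$. If $Ev\equiv E'v$ and $(vE,\pi)\equiv(vE',\pi')$, then $(E,\pi)\equiv(E',\pi')$ as valued fields with a constant in the value group.
\end{lemma}
\begin{proof}
We may assume that $E'$ is $|E|^+$-saturated. Choose elementary embeddings $Ev\to E'v$ and $(vE,\pi)\to(vE',\pi')$. By part 3)(b) of Theorem~\ref{tame} with $K=\F_p$, they are induced by an embedding $E\to E'$. By part 3)(a) with $K=E$, this embedding is elementary.
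\end{proof}

The next result is due to van den Dries; a proof is given in \cite{Ka}.

\begin{theorem}\label{vdD}
Two henselian fields $L$ and $F$ of mixed characteristic $(0,p)$ are elementarily equivalent if and only if $(vL,vp)\equiv(vF,vp)$ and $\cO_L/(p^n)\equiv\cO_F/(p^n)$ as rings for all $n\geq1$.
\end{theorem}

We will apply such statements through a standard consequence of compactness, which we call \textbf{effective elimination}. Let $T$ be a recursively axiomatized theory and $\mathcal S$ a recursive set of sentences. Suppose that any two models of $T$ which agree on $\mathcal S$ are elementarily equivalent. Then every sentence is equivalent modulo $T$ to a Boolean combination of members of $\mathcal S$, and one finds such a combination by enumerating proofs.

\smallskip
For a perfect ring $A$ of characteristic $p$, we denote by $W(A)$ its ring of Witt vectors, by $W_n(A)=W(A)/(p^n)$ the ring of Witt vectors of length $n$, and by $[x]$ the Teichm\"uller representative of $x$. Let $E$ be a perfect valued field of characteristic $p$. We call $\xi=(\xi_0,\xi_1,\ldots)\in W(\cO_E)$ \textbf{distinguished} if $0<v\xi_0<\infty$ and $v\xi_1=0$. In this case $\xi=[\xi_0]+p\eta$ with a unit $\eta$ of $W(\cO_E)$.

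A complete, nondiscretely valued field $C$ of rank one and mixed characteristic $(0,p)$ is \textbf{perfectoid} if the Frobenius is surjective on $\cO_C/(p)$. Tame fields of mixed characteristic satisfy this surjectivity condition by \cite{KR}, so the complete ones of rank one are perfectoid. For the following, see \cite[Section~3]{S}, \cite{FF} and \cite[Section~3.5]{KL}.

\begin{theorem}\label{tilt}
1) \ The tilt $D=\varprojlim_{x\mapsto x^p}C$ of a perfectoid field $C$ is a complete perfect field of characteristic $p$ and rank one. The projection $x\mapsto x^\sharp$ onto the first coordinate is multiplicative and induces isomorphisms of value groups and of residue fields. There is a surjective ring homomorphism $\theta:W(\cO_D)\to\cO_C$ with $\theta([x])=x^\sharp$, and its kernel is generated by a distinguished element.
\sn
2) \ Every pair consisting of a complete perfect field $D$ of characteristic $p$ and rank one and an ideal of $W(\cO_D)$ generated by a distinguished element arises in this way.
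\sn
3) \ Finite extensions of $C$ are perfectoid, and tilting is a degree preserving equivalence between the finite extensions of $C$ and those of $D$.
\end{theorem}

By 1) and 3), corresponding finite extensions have the same degree, ramification index and inertia degree. Therefore, $C$ is tame if and only if $D$ is.

\subsection{Changing the characteristic in arbitrary rank}
\mbox{ }\sn
In the next lemma, ``complete'' includes ``separated''.

\begin{lemma}\label{rank}
1) \ Let $(C,v)$ be a tame field of characteristic $0$ such that $\cO_C$ is $p$-adically complete. Then there are a tame field $(D,v)$ of characteristic $p$ and a distinguished $\xi\in W(\cO_D)$ such that
\begin{equation}\label{corr}
Dv\cong Cv\,,\qquad (vD,v\xi_0)\cong(vC,vp)\,,\qquad W(\cO_D)/(\xi)\cong\cO_C\,.
\end{equation}
2) \ Let $(D,v)$ be a tame field of characteristic $p$, and let $\xi\in W(\cO_D)$ be distinguished. If $\cO_D$ is $\xi_0$-adically complete, then there is a tame field $(C,v)$ of characteristic $0$ which satisfies (\ref{corr}).
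\end{lemma}
\begin{proof}
We treat both parts together. The multiples of $vp$, respectively $v\xi_0$, are cofinal in the value group of the given field. So $v=u\circ\bar u$, where $u$ is of rank one and its residue field $\kappa$ has characteristic $p$. The given field is complete and tame for $u$, and $(\kappa,\bar u)$ is tame. In part 2), the element $\xi$ is also distinguished for $u$.

Theorem~\ref{tilt} provides the other one of the fields $C$ and $D$, with a tame valuation of rank one and residue field $\kappa$. We call this valuation $u$ again and put $v=u\circ\bar u$. Now $(C,v)$ and $(D,v)$ are tame and have the same residue field. We keep the notation $\cO_C$, $\cO_D$ for the valuation rings of $v$, and we write $\cO_D^u$ for that of $u$ on $D$.

For $x\in D$ we have $x\in\cO_D$ if and only if $x^\sharp\in\cO_C$. Hence $x\mapsto x^\sharp$ induces an embedding $vD\to vC$ of ordered groups. As this map is bijective on the value groups and residue fields of $u$, every element of $C^\times$ has the form $x^\sharp(1+c)$ with $uc>0$. So the embedding is onto.

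Denote the surjection $W(\cO_D^u)\to W(\kappa)$ by $a\mapsto\bar a$. Then $W(\cO_D)$ is the preimage of $W(\cO_\kappa)$. In part 1), we multiply a distinguished generator of $\ker\theta$ by a unit to obtain a generator $\xi$ with $\bar\xi=p$. This element lies in $W(\cO_D)$ and is distinguished for $v$. So in both parts, $\bar\xi$ is $p$ times a unit of $W(\cO_\kappa)$.

The $u$-residue of $\theta(a)$ is the first component $\bar a_0$ of $\bar a$. Therefore, $\theta$ maps $W(\cO_D)$ into $\cO_C$. Conversely, suppose that $\theta(a)\in\cO_C$. Then $\bar a_0\in\cO_\kappa$, and we can choose $b\in W(\cO_D^u)$ with $\bar a-[\bar a_0]=\bar\xi\,\bar b$. The element $a-\xi b$ lies in $W(\cO_D)$ and has the same image as $a$. Thus $\theta(W(\cO_D))=\cO_C$.

If $\xi b\in W(\cO_D)$, then $p\bar b\in W(\cO_\kappa)$. As $\cO_\kappa$ is perfect, it follows that $\bar b\in W(\cO_\kappa)$, that is, $b\in W(\cO_D)$. This proves $W(\cO_D)/(\xi)\cong\cO_C$. Finally, $\xi=[\xi_0]+p\eta$ with a unit $\eta$ of $W(\cO_D)$, whence $\xi_0^\sharp=-p\,\theta(\eta)$ has value $vp$.
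\end{proof}

\begin{proposition}\label{transfer}
1) \ For every tame field $L$ of mixed characteristic $(0,p)$ there are a tame field $E$ of characteristic $p$ and a distinguished $\xi\in W(\cO_E)$ such that
\begin{equation}\label{equiv}
Ev\equiv Lv\,,\quad (vE,v\xi_0)\equiv(vL,vp)\,,\quad W_n(\cO_E)/(\xi)\equiv\cO_L/(p^n)\ \mbox{ for all } n.
\end{equation}
2) \ For every tame field $E$ of characteristic $p$ and every distinguished $\xi\in W(\cO_E)$ there is a tame field $L$ of characteristic $0$ which satisfies (\ref{equiv}). Moreover, there is a homomorphism $\theta:W(\cO_E)\to\cO_L$ with $\theta(\xi)=0$ which induces elementary embeddings $W_n(\cO_E)/(\xi)\to\cO_L/(p^n)$ for all $n$.
\end{proposition}
\begin{proof}
We begin with two observations. First, if $\Delta$ is a convex subgroup of an ordered abelian group $\Gamma$ and $\pi\in\Delta$, then
\begin{equation}\label{lex}
(\Gamma,\pi)\>\equiv\>(\Gamma/\Delta\times\Delta\,,(0,\pi))\,,
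\end{equation}
where the product is ordered lexicographically. To see this, take ultrapowers along a nonprincipal ultrafilter on $\N$. The group $\Delta^*$ is $\aleph_1$-saturated, hence pure injective, and it is pure in $\Gamma^*$. So it is a direct summand, and the ultrapowers of the two sides are isomorphic.

Second, let $E$ be a perfect valued field of characteristic $p$, let $\xi\in W(\cO_E)$ be distinguished, and let $\mathfrak q$ be the prime ideal $\bigcap_m\xi_0^m\cO_E$. Then
\begin{equation}\label{quot}
W_n(\cO_E)/(\xi)\>\cong\> W_n(\cO_E/\mathfrak q)/(\xi)\,.
\end{equation}
Indeed, the kernel of $W_n(\cO_E)\to W_n(\cO_E/\mathfrak q)$ is generated by the elements $[x]$ with $x\in\mathfrak q$. They are multiples of $[\xi_0]^n=(\xi-p\eta)^n$, which is a multiple of $\xi$ in $W_n(\cO_E)$.
\sn
1): \ We may assume that $L$ is $\aleph_1$-saturated. Let $\Delta$ be the convex hull of $\Z vp$ in $vL$, and let $C$ be the residue field of the corresponding coarsening, with its induced valuation. Then $C$ is tame of characteristic $0$ with value group $\Delta$. Its valuation ring $\cO_C=\cO_L/\bigcap_m p^m\cO_L$ is $p$-adically complete by saturation.

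Take $D$ and $\xi$ from Lemma~\ref{rank}. Put $E=D((s^{vL/\Delta}))$, endowed with the composition of its canonical valuation and the valuation of $D$. This field is tame with residue field $Lv$, and the assertion on the value groups follows from (\ref{lex}). By (\ref{quot}),
\[
W_n(\cO_E)/(\xi)\>\cong\> W(\cO_D)/(\xi,p^n)\>\cong\>\cO_C/(p^n)\>\cong\>\cO_L/(p^n)\,.
\]
2): \ Take an $\aleph_1$-saturated elementary extension $E^*$ of $E$. Let $\Delta$ be the convex hull of $\Z v\xi_0$ in $vE^*$, and let $D$ be the residue field of the corresponding coarsening. As before, $D$ is tame and $\cO_D$ is $\xi_0$-adically complete. Apply Lemma~\ref{rank} to the image of $\xi$ in $W(\cO_D)$ to obtain $C$, and put $L=C((s^{vE^*/\Delta}))$ with the composite valuation. Then $L$ is tame, and its residue field and pointed value group are as required.

Let $\theta$ be the composition of $W(\cO_E)\to W(\cO_D)\to\cO_C\subseteq\cO_L$. By (\ref{quot}), the map it induces modulo $p^n$ is the elementary embedding $W_n(\cO_E)/(\xi)\to W_n(\cO_{E^*})/(\xi)$, followed by an isomorphism onto $\cO_L/(p^n)$.
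\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}]
By Theorem~\ref{vdD} and effective elimination, we can compute $n\geq2$ and sentences $\rho_j$, $\tau_j$ such that in all henselian fields of mixed characteristic $(0,p)$, the sentence $\varphi$ is equivalent to
\[
\bigvee_j\>\bigl(\,\cO_L/(p^n)\models\rho_j\ \mbox{ and }\ (vL,vp)\models\tau_j\,\bigr)\,.
\]
A single $n$ suffices because $\cO_L/(p^m)$ is interpretable in $\cO_L/(p^n)$ for $m\leq n$.

The Witt polynomials give an effective interpretation of $W_n(\cO_E)/(\xi)$ in $E$, uniformly in the parameters $\xi_0,\ldots,\xi_{n-1}$. So we can compute a sentence $\varphi^\flat$ about pairs $(E,\pi)$ which says:
\begin{quote}
for some $j$, we have $(vE,\pi)\models\tau_j$, and there are $\xi_0,\ldots,\xi_{n-1}\in\cO_E$ with $v\xi_0=\pi$, $v\xi_1=0$ and $W_n(\cO_E)/(\xi)\models\rho_j$.
\end{quote}
We claim that (a) is equivalent to $(k((s^\Gamma)),\pi)\models\varphi^\flat$.

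Suppose that $\varphi$ holds in a model $L$ of $T(k,\Gamma,\pi)$. Take $E$ and $\xi$ from part 1) of Proposition~\ref{transfer}. Then $(E,v\xi_0)\models\varphi^\flat$, and by Lemma~\ref{pointed} this pair is elementarily equivalent to $(k((s^\Gamma)),\pi)$. Conversely, suppose that $\xi_0,\ldots,\xi_{n-1}$ witness $\varphi^\flat$ in $k((s^\Gamma))$. Filling up with zeros, we obtain a distinguished Witt vector. Part 2) of Proposition~\ref{transfer} then yields a model of $T(k,\Gamma,\pi)$ in which $\varphi$ holds. This proves the claim.

By Lemma~\ref{pointed} and effective elimination, we can compute sentences $\psi_i$ and $\chi_i$ such that in all tame fields of characteristic $p$, the sentence $\varphi^\flat$ is equivalent to the disjunction of the statements ``$Ev\models\psi_i$ and $(vE,\pi)\models\chi_i$''. Every step is uniform in $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cordec}]
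1): \ By Theorem~\ref{dec}, a sentence $\varphi$ holds in some field of the class if and only if, for some $i$, the sentence $\psi_i$ is consistent with $\Sigma$ and $\chi_i$ is consistent with $\Theta$. This can be decided.
\sn
2): \ By \cite{Ax}, one can decide whether $\psi_i$ holds in some finite field of characteristic $p$. By \cite{G}, one can decide whether $\chi_i$ holds in some pointed group. A field that is elementarily equivalent to a finite field is finite, so this settles the case of mixed characteristic. For tame fields of characteristic $p$, we argue in the same way. Here we use effective elimination based on part 3)(a) of Theorem~\ref{tame} with $K=\F_p$, together with the fact that $k((s^\Gamma))$ realizes the pair $k,\Gamma$.
\end{proof}

\subsection{Constructing many theories}\label{sectmany}
\mbox{ }\sn
Constant terms of Artin--Schreier equations have been used to distinguish immediate extensions since Kaplansky's paper \cite{Kap}. We will prescribe infinitely many of them at once.

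Fix a power $q>1$ of $p$. For $n\geq1$ and an element $y\neq0$ of positive value, we consider the formula
\[
A_n(y):\qquad \exists Y\ \ v(Y^q-Y-y^{-n})>0\,.
\]
A witness $Y$ satisfies $q\,vY=-n\,vy$, so $z=y^nY$ lies in the valuation ring. Hence in a valued field $F$, the formula $A_n(y)$ is equivalent to
\begin{equation}\label{ringform}
\exists z\in\cO_F\ \ \exists w\in\cM_F:\quad z^q-y^{n(q-1)}z-y^{n(q-1)}\>=\>y^{nq}w\,.
\end{equation}
If $J$ is an ideal contained in $y^{nq}\cM_F$, then (\ref{ringform}) holds in $\cO_F$ if and only if it holds in the local ring $\cO_F/J$. There it is a formula of the language of rings.

Let $E=k((s^\Gamma))$, and take $t\in E$ with $0<vt<\infty$. We will use two kinds of distinguished elements, each together with a sequence of polynomials. With $\Phi_d$ denoting the $d$-th cyclotomic polynomial, they are:
\[
\begin{array}{lll}
\mbox{\textbf{Kummer case:}} & \xi(t)=[t]-p\,, & g_m=X^{p^m}-p\,,\\[1mm]
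\mbox{\textbf{cyclotomic case:}} & \xi(t)=\Phi_p([1+t])\,, & g_m=\Phi_{p^{m+1}}(1+X)\,.
\end{array}
\]
The first component $\xi(t)_0$ is $t$, respectively $t^{p-1}$, and the image of $\xi(t)$ in $W(k)$ is $\pm p$. So $\xi(t)$ is indeed distinguished.

Let $L(t)$ and $\theta$ be obtained from $E$ and $\xi(t)$ by part 2) of Proposition~\ref{transfer}. Put $y_m=\theta([t^{1/p^m}])$ in the Kummer case, and $y_m=\theta([1+t^{1/p^m}])-1$ in the cyclotomic case. Then $y_m$ is a root of $g_m$, so $0<vy_m\leq vp/p^m$. The elementary embedding $\cO_E/(\xi(t)_0)\to\cO_{L(t)}/(p)$ sends the class of $t^{1/p^m}$ to that of $y_m$. Further, the Frobenius is an automorphism of the valued field $E$. In view of (\ref{ringform}), we obtain:
\begin{equation}\label{pattern}
E\models A_n(t)\ \Longleftrightarrow\ L(t)\models A_n(y_m)\qquad\mbox{whenever } nq<p^m.
\end{equation}

\begin{lemma}\label{many}
Assume that $X^q-X$ is not surjective on $k$. Take $t$ as above and $N\geq1$, and put
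\[
U=\{t'\in E\mid v(t'-t)>N\,vt\}\,,\qquad I=\{n\in\N\mid n>N,\ p\nmid n\}\,.
\]
1) \ For every subset $J\subseteq I$ there is $t'\in U$ such that $J=\{n\in I\mid E\models A_n(t')\}$.
\sn
2) \ In both the Kummer and the cyclotomic case, the fields $L(t')$ with $t'\in U$ have uncountably many distinct theories.
\end{lemma}
\begin{proof}
1): \ The additive map $Y\mapsto Y^q-Y$ respects the decomposition of a power series into its part with negative support, its constant term, and its part with positive support. It is surjective on the series $b$ with negative support, a preimage being $\sum_{j\geq1}b^{1/q^j}$. This sum is a power series for the following reason. Every infinite sequence of distinct pairs $(j,\gamma)$ with $\gamma$ in the support of $b$ has a subsequence that is nondecreasing in both entries, and along it, $\gamma/q^j$ is strictly increasing. It follows that $A_n(t')$ holds if and only if the constant term of $(t')^{-n}$ has the form $a^q-a$ with $a\in k$.

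Let $c$ be the leading coefficient of $t$, and put
\[
t'\>=\>t\cdot\Bigl(1+\sum_{j\in I}d_j\,s^{j\,vt}\Bigr)^{-1}\in U\,,\qquad d_j\in k\,.
\]
For $n\in I$, the constant term of $(t')^{-n}$ is $nc^{-n}d_n$ plus an expression that depends only on $t$ and the $d_j$ with $j<n$. As $p\nmid n$, we can choose the $d_n$ successively so that these constant terms take any prescribed values. This proves 1).
\sn
2): \ Put $I_m=\{n\in I\mid nq<p^m\}$. For a complete theory $T$ of valued fields, let $S(T)$ be the set of all $J\subseteq I$ such that for every $m$, the theory $T$ contains the sentence
\begin{quote}
$g_m$ has a root $y$ with $\{n\in I_m\mid A_n(y)\}=J\cap I_m$.
\end{quote}
Since $g_m$ has at most $p^{m+1}$ roots, the members of $S(T)$ have at most $p^{m+1}$ distinct intersections with $I_m$. For the uniform product measure on the power set of $I$, the closed set $S(T)$ therefore has measure at most $p^{m+1}2^{-|I_m|}$. As $|I_m|\geq p^m/(2q)-N-1$, it is a null set. By part 1) and (\ref{pattern}), the sets $S(\Th(L(t')))$ with $t'\in U$ cover the power set of $I$. So there are uncountably many of them.
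\end{proof}

\subsection{The criterion for completeness}
\mbox{ }\sn
We write $G_K$ for the absolute Galois group of $K$. If $K$ is henselian with residue characteristic $p$, then $I_K$ denotes the inertia group and $P_K$ the ramification group, which is a normal pro-$p$ subgroup of $G_K$. By \cite{KPR}, $P_K$ has a closed complement in $G_K$. The fixed field of such a complement is a tame field, its value group is the $p$-divisible hull of $vK$, and its residue field is the perfect hull of $Kv$.

\begin{lemma}\label{embed}
Let $L$ be a tame field of characteristic $0$ whose residue field $k$ satisfies {\rm (C1)}. Let $K$ be a henselian subfield such that $Kv$ is algebraic over $\F_p$ and $vL/vK$ has no nonzero element of finite order prime to $p$. Then the fixed field of any complement $H$ of $P_K$ embeds in $L$ over $K$.
\end{lemma}
\begin{proof}
Let $r:G_L\to G_K$ be the restriction map. We first show that
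\begin{equation}\label{H1}
H^1(G_L,V)\>=\>0
\end{equation}
for every finite simple $\F_p[G_K]$-module $V$.

The normal pro-$p$ subgroup $P_K$ acts trivially on $V$. A proper finite tame extension of the absolute inertia field of $K$ enlarges the value group by an element of order prime to $p$. By our assumption on $vL/vK$, it cannot lie in the absolute inertia field of $L$. Hence $I_L$ maps onto $I_K/P_K$, and $V^{I_L}=V^{I_K}$. As $L$ is tame, $I_L$ has order prime to $p$, so that $H^1(G_L,V)=H^1(G_k,V^{I_K})$. Since $V$ is simple, $V^{I_K}$ is $0$ or $V$. So we may assume that $V$ is a module over the Galois group of a finite extension $k_1|Kv$.

A simple module embeds in the regular representation. By the normal basis theorem, we can therefore view $V$ as a Galois stable additive subgroup of $k_1$. Then $f=\prod_{a\in V}(X-a)$ is a separable additive polynomial with coefficients in a finite subfield $\F$ of $Kv$, and $H^1(G_k,V)\cong k/f(k)$.

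Because $\F$ is perfect, every additive polynomial over $\F$ can be written as $f\circ g+h$ with additive polynomials $g,h$ over $\F$ and $\deg h<\deg f$. There are only finitely many such $h$. Hence $X^{p^i}-X^{p^j}=f\circ g$ for some $i>j$ and some $g$. The left hand side is surjective on the perfect field $k$ by (C1). So $f(k)=k$, which proves (\ref{H1}).

Now let $r':G_L\to H$ be the composition of $r$ with $G_K\to G_K/P_K\cong H$. Then $r$ and $r'$ agree modulo $P_K$. Take an open normal subgroup $N$ of $G_K$, and choose a chain
\[
P_K=P_0\supset P_1\supset\ldots\supset P_e=N\cap P_K
\]
of normal subgroups of $G_K$ whose successive quotients are simple $\F_p[G_K]$-modules. Suppose that a $P_K$-conjugate $r''$ of $r'$ agrees with $r$ modulo $P_i$. Then $\sigma\mapsto r(\sigma)r''(\sigma)^{-1}$ defines a cocycle with values in $P_i/P_{i+1}$. By (\ref{H1}) it is a coboundary, so a $P_i$-conjugate of $r''$ agrees with $r$ modulo $P_{i+1}$.

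By induction, the closed set of all $\tau\in P_K$ with $r\equiv\tau r'\tau^{-1}$ modulo $N$ is nonempty. By compactness, there is one $\tau$ that works for all $N$. Then $r(G_L)\subseteq\tau H\tau^{-1}$, which means that $L$ contains the fixed field of $\tau H\tau^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
We divide the proof into three parts.
\mn
{\bf Part I: Conditions (C1) and (C2) imply completeness.} Take two models $L$ and $F$ of $T(k,\Gamma,\pi)$. Passing to ultrapowers, we may assume by the Keisler--Shelah Theorem that they have the same residue field. As our conditions are elementary, we may call it $k$ again. Let $k_0$ be the relative algebraic closure of $\F_p$ in $k$, and let $K_0$ be the unramified extension of the henselization of $(\Q,v_p)$ with residue field $k_0$. By Hensel's Lemma, $K_0$ embeds in $L$ and in $F$, inducing the identity on $k_0$.

Let $D$ be the set of all $n\geq1$ that are prime to $p$ and satisfy $\pi\in n\Gamma$. It is closed under divisors and least common multiples. For $n\in D$, choose $a\in L$ with $n\,va=vp$. By (C2), the residue of $p/a^n$ is an $n$-th power, so $p$ is an $n$-th power in $L$ by Hensel's Lemma. An inverse limit of nonempty finite sets is nonempty. Hence $L$ contains a compatible system of roots $p^{1/n}$, $n\in D$, and so does $F$. The polynomials $X^n-p$ are irreducible over $K_0$. We can therefore view
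\[
K\>=\>K_0(p^{1/n}\mid n\in D)
\]
as a common valued subfield of $L$ and $F$.

The $p$-divisible hull of $vK$ is the relative divisible hull of $\Z vp$ in $vL$, and likewise in $vF$. So Lemma~\ref{embed} applies to both fields. It shows that the fixed field $K'$ of a complement of $P_K$ embeds in $L$ and in $F$ over $K$. These embeddings preserve the valuation because $K$ is henselian.

The field $K'$ is tame, hence defectless. The group $vL/vK'$ is torsion free, and $K'v=k_0$ is perfect. All elements of $vK'$ are rational multiples of $vp$, whence $vL\equiv_{vK'}vF$. Part 3)(a) of Theorem~\ref{tame} now shows that $L\equiv F$.
\mn
{\bf Part II: If (C1) fails, then there are $2^{\aleph_0}$ completions.} We apply Lemma~\ref{many} in the Kummer case, with $t=s^\pi$ and $N=1$. All fields $L(t')$ are models of $T(k,\Gamma,\pi)$, so this theory has uncountably many completions. They form a closed subset of the Cantor space, so there are $2^{\aleph_0}$ of them.
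\mn
{\bf Part III: If (C2) fails, then the theory is not complete.} Take a prime $\ell$ for which (C2) fails. For $c\in k^\times$, consider the model $L=L(cs^\pi)$ in the Kummer case. In this field,
\[
p\>=\>\theta([c])\cdot\theta([s^{\pi/\ell}])^\ell\,.
\]
If $c=1$, then $p$ is an $\ell$-th power in $L$. Now let $c$ not be an $\ell$-th power in $k$. Then it is not an $\ell$-th power in $\cO_E/(s^\pi)$. As this ring embeds elementarily in $\cO_L/(p)$, the unit $\theta([c])$ is not an $\ell$-th power in $L$, and neither is $p$.
\end{proof}

\section{Applications to maximal immediate extensions}\label{sectappl}

In this section, $K$ is one of the fields in (\ref{three}). We refer to them as the Kummer case, the cyclotomic case and the case of characteristic $p$. In the first two cases, we put $B=\Q$ and $\varpi=p$, and we use the elements $\xi(t)$ and the polynomials $g_m$ of Section~\ref{sectmany}. In the third case, we put $B=\F_p(t)$ and $\varpi=t$.

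The pointed group $(vK,v\varpi)$ is $(\Z[1/p],p-1)$ in the cyclotomic case and $(\Z[1/p],1)$ otherwise. Its theory is decidable, since $\Z[1/p]$ is a regular dense ordered group; see \cite{RZ,L}.

\subsection{Axioms and root sets}
\mbox{ }\sn
We consider the following recursive axiom system for a valued field $L$:
\sn
(M1) \ $L$ is tame, of the same characteristic as $K$, with residue field $\F_p$,
\sn
(M2) \ $(vL,v\varpi)\equiv(vK,v\varpi)$,
\sn
(M3) \ in the first two cases, every $g_m$ has a root in $L$.
\sn
A \textbf{root sentence} is a sentence ``$g$ has a root'', where $g$ is a monic polynomial over $\Z$, respectively $\F_p[t]$, that is separable over $B$. The first part of the next lemma follows the argument of \cite{L}.

\begin{lemma}\label{axioms}
1) \ Two models of {\rm (M1)--(M3)} that satisfy the same root sentences are elementarily equivalent.
\sn
2) \ The models of {\rm (M1)--(M3)} are exactly the valued fields that are elementarily equivalent to a maximal immediate extension of $K$. In particular, these axioms axiomatize $T_K$.
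\end{lemma}
\begin{proof}
For a model $L$, let $L_0$ be the relative algebraic closure of $B$ in $L$. By part 2) of Theorem~\ref{tame}, $L_0$ is tame with residue field $\F_p$, and $vL_0$ is the relative divisible hull of $\Z v\varpi$ in $vL$. By (M2), this group is $vK$.
\sn
1): \ Let $L$ and $F$ be models which satisfy the same root sentences. Then the maximal separable subextensions of $L_0|B$ and $F_0|B$ are isomorphic over $B$; see \cite[Lemma~20.6.3]{FJ}. So are their perfect hulls $L_0$ and $F_0$. By F.~K.~Schmidt's theorem, a field that is not separably closed carries at most one henselian valuation of rank one. Hence the isomorphism preserves the valuations. Now $L\equiv F$ follows from part 3)(a) of Theorem~\ref{tame}, applied over $L_0$.
\sn
2): \ Every maximal immediate extension of $K$ is a model by part 1) of Theorem~\ref{tame}. Conversely, take a model $L$. Then $L_0$ contains a copy $B'$ of $\Q(p^{1/p^\infty})$, $\Q(\zeta_{p^\infty})$ or $\F_p(t^{1/p^\infty})$, respectively. In the first two cases, this follows from (M3) by choosing compatible roots. The field $B'$ is dense in $K$, and $L_0|B'$ is immediate.

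Let $M$ be a maximal immediate extension of $L_0$. As $M$ is complete, it contains a copy of $K$, of which it is a maximal immediate extension. Part 3)(a) of Theorem~\ref{tame}, applied over $L_0$, shows that $M\equiv L$.
\end{proof}

\subsection{The space of theories}
\mbox{ }\sn
We put $E=\F_p((s^{\Z[1/p]}))$ and $E_1=\{t\in E\mid vt=1\}$. For $t\in E_1$, the field $L(t)$ of Section~\ref{sectmany} is a model of (M1)--(M3) in the first two cases. In the case of characteristic $p$, we let $L(t)$ be the field $E$ with the constant interpreted by $t$. This is a model as well.

\begin{proposition}\label{param}
For every sentence $\varphi$ one can compute a formula $\varphi^*(x)$ in the language of valued fields such that:
\sn
(a) \ for $t\in E_1$, we have $L(t)\models\varphi$ if and only if $E\models\varphi^*(t)$,
\sn
(b) \ if $\varphi$ is consistent with $T_K$, then $E\models\varphi^*(t)$ for some $t\in E_1$,
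\sn
(c) \ the set $\{t\in E_1\mid E\models\varphi^*(t)\}$ is open.
\end{proposition}
\begin{proof}
We start with the case of characteristic $p$. Here we obtain $\varphi^*$ from $\varphi$ by replacing the constant by $x$, so that (a) is clear. If $\varphi$ holds in a model $L$, then $(L,v\varpi)\equiv(E,1)$ by Lemma~\ref{pointed}, which gives (b).

By Lemma~\ref{axioms}, $\varphi$ is equivalent modulo $T_K$ to a Boolean combination of root sentences. So for (c) it suffices to show that the truth of ``$g(t,X)$ has a root'' is locally constant in $t\in E_1$. The discriminant of $g$ is a nonzero polynomial in $t$ over $\F_p$, so its value $\delta$ is the same for all $t\in E_1$. A root $a$ of $g(t,X)$ lies in $\cO_E$, and the derivative of $g(t,X)$ at $a$ has value at most $\delta$. If $v(t'-t)>2\delta$, then Newton's Lemma provides a root of $g(t',X)$. By symmetry, this proves (c).

\smallskip
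Now we turn to the first two cases. By Theorem~\ref{vdD} and effective elimination, we can compute $n$ and a sentence $\rho$ such that $\varphi$ is equivalent modulo $T_K$ to ``$\cO_L/(p^n)\models\rho$''. Let $\varphi^*(x)$ say that $W_n(\cO_E)/(\xi(x))\models\rho$. Then (a) follows from Proposition~\ref{transfer}.

For (b), Lemma~\ref{axioms} gives a maximal immediate extension $M$ of $K$ that satisfies $\varphi$. It is complete and tame of rank one, hence perfectoid. Its tilt $D$ is tame with residue field $\F_p$ and value group $vK$. The compatible roots that generate $K$ provide a nonzero $t\in\cM_D$ with $t^\sharp=p$, respectively $(1+t)^\sharp=\zeta_p$. Then $\xi(t)$ is a distinguished element in the kernel of $\theta:W(\cO_D)\to\cO_M$.

Write $\xi(t)=\xi a$ with a distinguished generator $\xi$ of this kernel. Both $\xi(t)$ and $\xi$ map to $p$ times a unit in $W(\F_p)$, so $a$ is a unit. Hence $W_n(\cO_D)/(\xi(t))\cong\cO_M/(p^n)$, that is, $D\models\varphi^*(t)$. Moreover, $v\xi(t)_0=vp$, so $(vD,vt)\cong(\Z[1/p],1)$. By Lemma~\ref{pointed}, $(D,vt)\equiv(E,1)$, and (b) follows.

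For (c), put $e=(p-1)n$ and take $t\in E_1$. As in the proof of (\ref{quot}), $[t]^e$ is a multiple of $\xi(t)$ in $W_n(\cO_E)$. Suppose that $v(t'-t)\geq(e+1)p^{n-1}$. Then all $n$ components of $\xi(t')-\xi(t)$ have at least this value, so this difference is a multiple of $[t]^{e+1}$. Hence $\xi(t')=\xi(t)(1+[t]b)$ for some $b\in W_n(\cO_E)$. The second factor is a unit. So $\xi(t)$ and $\xi(t')$ generate the same ideal, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mie}]
1): \ By (a) and (b) of Proposition~\ref{param}, a sentence $\varphi$ is consistent with $T_K$ if and only if $(E,1)\models\exists x\,(vx=1\wedge\varphi^*(x))$. By Lemma~\ref{pointed}, the theory of $(E,1)$ has a recursive complete axiomatization, so it is decidable. Hence $T_K$ is decidable. The second assertion is part 2) of Lemma~\ref{axioms}.
\sn
2): \ Let $\varphi$ be consistent with $T_K$. By Proposition~\ref{param}, there are $t\in E_1$ and $N\geq1$ such that $L(t')\models\varphi$ whenever $v(t'-t)>N$. We apply Lemma~\ref{many} with $k=\F_p$ and $q=p$. It shows that these fields $L(t')$ have uncountably many theories; we use part 2) of the lemma in mixed characteristic and part 1) in characteristic $p$. In particular, $T_K\cup\{\varphi\}$ is not complete.

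Thus the Boolean algebra $\mathcal B$ of sentences modulo $T_K$ is atomless. By part 1), equality in $\mathcal B$ is decidable. So a splitting of a nonzero element into two nonzero parts can be found by search. Consequently, the back-and-forth construction of an isomorphism between $\mathcal B$ and the free Boolean algebra on countably many generators is effective. Let $(\sigma_i)_{i\in\N}$ be the resulting computable sequence of free generators of $\mathcal B$. By Lemma~\ref{axioms} and effective elimination, we can take each $\sigma_i$ to be a Boolean combination of root sentences.

Every assignment of truth values to the $\sigma_i$ extends to exactly one completion of $T_K$. By part 1), this completion is the theory of a maximal immediate extension of $K$.
\sn
3): \ The sets $X(M)$ and $R(M)$ are computable from $\Th(M)$. Conversely, every sentence can be effectively rewritten modulo $T_K$ as a Boolean combination of the $\sigma_i$, and also as a Boolean combination of root sentences. So $\Th(M)$ is computable from $X(M)$ and from $R(M)$. Finally, the existential theory of $M$ computes $R(M)$ and is computable from $\Th(M)$.
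\end{proof}

\end{document}
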